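# The ℓ₁ double-bubble problem: all volumes in three dimensions, and results in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all minimizers of the ℓ₁ double-bubble problem in ℝ³, for every volume ratio and every interface weight. Previously only weight 1 with ratios in [1/2, 2] was settled. In ℝⁿ, we solve the problem with weight 1 when the ratio of the smaller volume to the larger is at least ½e^(−0.4√n). For every weight, we solve it when this ratio is sufficiently small. The proofs use slicing and projections to reduce the problem to a grid with two intervals on each axis.

## 1. Introduction

For a set $Z\subset\mathbb R^n$ of finite perimeter, let $\operatorname{Per}Z=\int_{\partial^*Z}\|\nu\|_1\,d\mathcal H^{n-1}$. Fix an interface weight $\eta\in(0,2)$ and put $\lambda=\eta/2$. The problem is to minimize

$$E(A,B)=\operatorname{Per}(A\cup B)+\eta\int_{\partial^*A\cap\partial^*B}\|\nu\|_1=\lambda\operatorname{Per}A+\lambda\operatorname{Per}B+(1-\lambda)\operatorname{Per}(A\cup B)$$

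over disjoint sets of finite perimeter with $|A|=a\ge|B|=b>0$. The standard problem is $\eta=1$. We write
$$V=a+b,\qquad w=b/V,\qquad r=b/a,\qquad d=n-1.$$
Sets are taken modulo null sets. Minimizers are described up to isometries preserving the coordinate directions.

### Previous results

In the plane, the case $\eta=1$ was solved by Morgan, French and Greenleaf [8], with another proof in [3]. General weights were treated by Wecht, Barber and Tice [9], and in full generality by Friedrich, Górny and Stefanelli [4].

Wecht, Barber and Tice also conjectured a solution in ℝ³. The best previous result, due to Friedrich, Górny and Stefanelli [5], is that two boxes sharing a square face are the unique minimizer when $\eta=1$ and $r\ge1/2$. I know of no previous determination of the minimizers for $r<1/2$ or $\eta\ne1$ in ℝ³, or for any volumes when $n\ge4$.

### New results

Define the *value* $\Phi$ of a pair by $E=2nV^{1-1/n}\Phi^{1/n}$. The following pairs are called *models*.

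* **The model $C_k$, for $1\le k\le n$.** Here
$$A\cup B=[0,L]^k\times[0,L']^{n-k},\qquad B=[0,w^{1/k}L]^k\times[0,L']^{n-k},$$
with $L=(1+\lambda w^{1-1/k})L'$. Its value is $(1+\lambda w^{1-1/k})^k$. Thus $C_1$ is a box cut in two, and $C_n$ is a small cube in the corner of a cube.
* **The face model, for $r<\lambda$.** Here $A$ is a cube, and $B$ is a box standing on the outside of $A$ with its base anywhere within one face. The base is a $d$-cube of side $(b/\lambda)^{1/n}$.

Put $w_1=\lambda/(1+\lambda)$ and
$$S_n(w)=\begin{cases}\big((1-w)^{1-1/n}+\lambda^{1/n}w^{1-1/n}\big)^n,&0<w<w_1,\\ 1+\lambda,&w_1\le w\le 1/2.\end{cases}$$
This is the value of the face model in the first range and of $C_1$ in the second.

**Theorem 1.** *Let $n=3$. For all $\eta\in(0,2)$ and all $a\ge b>0$, the least value is*
$$\Gamma(w)=\min\big\{S_3(w),\ (1+\lambda w^{1/2})^2,\ (1+\lambda w^{2/3})^3\big\}.$$
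*The minimizers are exactly the models with this value.*

For $\eta=1$, numerical comparison of these explicit functions gives transitions at $r_1\approx0.083$ and $r_2\approx0.119$.

| Ratio | Minimizer |
|---|---|
| $0<r<r_1$ | cube in a corner, $C_3$ |
| $r_1<r<r_2$ | square prism along an edge, $C_2$ |
| $r_2<r<1/2$ | box on a face of a cube |
| $1/2\le r\le1$ | two boxes, $C_1$ |

**Theorem 2.** *Let $n\ge3$.*

*(a) Suppose $\eta=1$ and $r\ge\frac12e^{-0.4\sqrt n}$. The minimizers are exactly $C_1$ if $r\ge1/2$, and the face models if $r<1/2$.*

*(b) For every $\eta\in(0,2)$ there is $r_0(n,\eta)>0$ such that $C_n$ is the unique minimizer for $r<r_0$.*

Part (a) covers $r\ge1/4$ in every dimension $n\ge4$, and each fixed ratio in all sufficiently large dimensions. The remaining parameters for $n\ge4$ are not settled here. I know the conjecture of [9] only through the accounts in [2, 5], and I do not claim that the models are new as candidates.

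### Method

The starting point is the key idea of [4]: bound the energy by the energies of parallel slices, plus a term measuring the projections of the two phases and their overlap. We add the observation that, once the slices are fixed, choosing their thicknesses is a linear program with two constraints. Two slices therefore suffice, and this can be arranged in all directions simultaneously.

We then use concavity in the slice volumes, an idea from Bollobás and Leader's work on edge-isoperimetry [1]. Their theorem corresponds to the limit $\eta\to0$; see also [2].

Besides standard slicing of sets of finite perimeter [7], we use two classical facts:

* The Loomis–Whitney inequality [6] implies that the $n$ coordinate projections of $Z$ have total measure at least $n|Z|^{1-1/n}$.
* By Wulff's theorem [7], cubes are the only minimizers of Per at given volume.

## 2. Reduction to a grid

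Let $\pi_iZ\subset\mathbb R^{n-1}$ be the set of lines parallel to $e_i$ that meet $Z$ in positive length. For disjoint Borel sets of finite volume define $F=\sum_iF_i$, where
$$F_i(A,B)=\lambda|\pi_iA|+\lambda|\pi_iB|+(1-\lambda)|\pi_i(A\cup B)|.$$
A line thus costs $0$, $1$ or $1+\lambda$ according as it meets no phase, one phase or both. In dimension one, $F$ is this cost.

Counting boundary points on lines gives $E\ge2F$. Equality holds exactly when almost every axis-parallel line meets each of $A$, $B$, $A\cup B$ in an interval. If $(A_t,B_t)$ is the slice at $x_i=t$, Fubini's theorem gives
$$F(A,B)=F_i(A,B)+\int F(A_t,B_t)\,dt.\tag{1}$$

Let $G_n(a,b)$ be the infimum of $F$ at volumes $a,b\ge0$, and write
$$G_n(a,b)=nV^{1-1/n}\Phi_n(w)^{1/n}.$$
Then $\Phi_n(w)=\Phi_n(1-w)\ge1$ and $\Phi_n(0)=1$. Extend $S_n$ and $\Gamma$ by the same symmetry. From now on, "minimizer" refers to $F$ unless stated otherwise.

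**Lemma 1.** *Let $F(A,B)<\infty$ and fix a direction $i$. Stacking at most two slices of $(A,B)$, with suitable thicknesses, gives a pair with the same volumes and no larger $F$.*

*If $(A,B)$ is a minimizer, the new pair has the same projections $\pi_iA,\pi_iB$. In that case one of its slices can be taken from any prescribed positive-measure set $\mathcal T$ of levels with nonempty slices.*

*Proof.* Discard the empty slices and a null set of levels, so that $A_t\subset\pi_iA$, $B_t\subset\pi_iB$, and $f(t)=(|A_t|,|B_t|,F(A_t,B_t))$ is finite.

The integral of an integrable $\mathbb R^3$-valued function is a finite nonnegative combination of its values. Applying this on $\mathcal T$ and on its complement gives $\int f=\sum h_jf(t_j)$, with all $h_j>0$ and some $t_j\in\mathcal T$. Stacking these slices, with any thicknesses, does not increase $F_i$.

The nonnegative thickness vectors giving the correct volumes form a compact polytope. Its vertices have at most two nonzero entries. The integral in (1) is linear on this polytope, which proves the first assertion.

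For a minimizer, $(h_j)$ is optimal. It is therefore a convex combination of optimal vertices, one of which uses a level in $\mathcal T$. Neither projection can shrink, since $F$ would decrease. ∎

Label each point $A$, $B$ or empty. Call a pair *$j$-gridded* if, for each $i\le j$, there are two disjoint subsets of the $i$-th axis such that the label depends on $x_i$ only through which subset contains it, and is empty if neither does. Lemma 1 turns a $j$-gridded pair into a $(j+1)$-gridded pair.

An $n$-gridded pair is a *grid pair*. Replacing its subsets by adjacent intervals of the same measures preserves $F$ and makes $E=2F$. It then consists of at most $2^n$ boxes, called *cells*, arranged in at most two *slabs* in each direction. A nonempty slab is *pure* if it contains only one phase.

**Lemma 2.** *Let $n\ge2$ and $a,b>0$.*

*(a) A grid pair attains $G_n(a,b)$. Hence $\min E=2G_n$.*

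*(b) $G_n$ is strictly increasing in each variable.*

*(c) If $n\ge3$ and every grid minimizer with these volumes, built on adjacent intervals, is a model, then every minimizer of $E$ is a model.*

*Proof.* (a) Take a minimizing sequence of grid pairs with a fixed labelling and convergent cell volumes. Delete the cells whose volumes tend to zero; this does not increase $F$. Each remaining cell has faces of bounded measure and volume bounded below. Its sides are therefore bounded below and above, and a subsequence converges to a minimizer.

(b) In a grid minimizer, cut off part of $B$ by a hyperplane normal to $e_1$. This strictly decreases $|\pi_2B|$ and increases no projection. The same applies to $A$.

(c) Call a grid pair a *rearranged model* if it becomes a model on adjacent intervals. With $\Pi_A=\pi_iA$ and $\Pi_B=\pi_iB$, its nonempty slices in direction $i$ are as follows.

| Model and direction | Projections | Slices |
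|---|---|---|
| $C_k$, $i>k$ | disjoint, union a product set | $(\Pi_A,\Pi_B)$ |
| face, tangential | disjoint, union not a product set | $(\Pi_A,\emptyset)$, $(\Pi_A,\Pi_B)$ |
| $C_k$, $i\le k$ | $\Pi_B\subset\Pi_A$ | $(\Pi_A,\emptyset)$, $(\Pi_A\setminus\Pi_B,\Pi_B)$ |
| face, normal | $\Pi_B\subset\Pi_A$ | $(\Pi_A,\emptyset)$, $(\emptyset,\Pi_B)$ |

In the last row, the projections share no factor and $|\Pi_A|=a^{d/n}$. In the third row, sharing no factor forces $k=n$ and $|\Pi_A|=V^{d/n}$. So, at given volumes, the projections determine the list of slices.

We show by downward induction on $j$ that every $j$-gridded minimizer is a rearranged model. The case $j=n$ is the hypothesis. For $j<n$, every pair produced by Lemma 1 in direction $j+1$ is a rearranged model with the same projections, hence with the same list of slices. By the last assertion of Lemma 1, almost every nonempty slice of the original pair is on this list. The listed slices have linearly independent volume vectors, so their thicknesses are determined. This completes the induction.

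Finally, a minimizer of $E$ minimizes $F$ and satisfies $E=2F$. The interval condition makes all factors of the product sets intervals. It also puts $B$ in a corner in $C_k$, and in contact with $A$ in the face model. ∎

Two special configurations are easy to handle.

**Lemma 3.** *A grid minimizer is a model if (a) two opposite slabs are pure, or (b) $A\cup B$ and one of the phases are boxes.*

*Proof.* (a) Let $x,y$ be the measures of the cross-sections of $A,B$. By (1) and Loomis–Whitney, $F$ is at least the left side of
$$\max(x,y)+\lambda\min(x,y)+d\,a\,x^{-1/d}+d\,b\,y^{-1/d}\ \ge\ nV^{d/n}S_n(w)^{1/n}.\tag{2}$$
That side is strictly convex in $(x,y)$. For $b<\lambda a$ its minimum is at $x=a^{d/n}$, $y=(b/\lambda)^{d/n}$. For $\lambda a\le b\le a$ it is at $x=y=(V/(1+\lambda))^{d/n}$. This proves (2). Equality throughout forces nested cubical cross-sections of these sizes.

(b) Let $A\cup B$ have sides $L_i$. Let the box phase, say $B$, have sides $q_iL_i$, with $q_i<1$ exactly for $i\le k$. Then $F_i=(V/L_i)(1+\lambda w/q_i)$ for $i\le k$, and $F_i=V/L_i$ otherwise. Since $\prod q_i=w$, AM–GM and Hölder's inequality show that the value is at least $(1+\lambda w^{1-1/k})^k$. Equality holds only for the proportions of $C_k$. If $k\ge2$, minimality forces $w\le1/2$. ∎

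Hölder's inequality also gives
$$(1-w)(1-u)^{-1/d}+w(\lambda/u)^{1/d}\ge S_n(w)^{1/d}\qquad(0<u<1,\ w\le w_1).\tag{3}$$
For $w<w_1$, the number $S_n(w)$ is the power mean of order $1/n$ of $1/(1-w)$ and $\lambda/w$, with weights $1-w$ and $w$. It therefore decreases strictly with $n$, starting from $S_1=1+\lambda$.

## 3. Proof of Theorem 1

In this section we drop the convention $a\ge b$, so the phases may be interchanged. Put $G=G_3(a,b)$ and $\gamma=\Gamma(w)^{1/2}$. The models give $G\le3(V\gamma)^{2/3}$. By AM–GM,
$$m+2V\theta/\sqrt m\ge G\quad\text{for }m>0,\ \theta\ge\gamma,\quad\text{strictly if }\theta>\gamma.\tag{4}$$

### 3.1. Inequalities

**Lemma 4.** *Let $0<\tau,v<1$, $w=\tau v$ and $\xi=\sqrt{1-v}$. Then:*

*(a) $(1-\tau)/\xi+\tau\min\{\sqrt{1+\lambda},\,1+\lambda\xi\}>\gamma$.*

*(b) $(1+\lambda v)(1+\lambda\tau\xi)^2>\gamma^2$ if $\xi\le1/2$.*

*(c) $(1-w)/(1-v)+\lambda w/\sqrt v>\gamma$.*

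*Proof.* (a) First suppose the minimum is $1+\lambda\xi$, that is, $2\xi+\lambda\xi^2\le1$. Then $\lambda(1-\xi^2)\le2(1-\xi-\lambda\xi^2)$. Since $1-w=\xi^2+(1-\tau)(1-\xi^2)$,
$$\gamma\le1+\lambda\sqrt{1-w}<1+\lambda\xi+\frac{\lambda(1-\tau)(1-\xi^2)}{2\xi}\le\frac{1-\tau}{\xi}+\tau(1+\lambda\xi).$$

Now suppose the minimum is $\sqrt{1+\lambda}$. If $v>w_1$, the left side of (a) exceeds $\sqrt{1+\lambda}\ge\gamma$. If $v=w_1$, it equals $\sqrt{1+\lambda}>S_3(w)^{1/2}$. If $v<w_1$, Cauchy–Schwarz gives $\sqrt{1+\lambda}>\xi+\sqrt{\lambda v}$. The left side then exceeds $(1-w)/\xi+w\sqrt{\lambda/v}$, and (3) applies.

(b) If $2\tau\ge\xi$, the left side exceeds $1+\lambda(v+\xi^2)=1+\lambda$. Otherwise $\tau<\xi/2\le1/4$ and $v\ge3/4$, so
$$\begin{aligned}(1+\lambda v)(1+2\lambda\tau\xi)-(1+\lambda\sqrt w)^2&=\lambda\big[(\sqrt v-\sqrt\tau)^2-(1-2\xi)\tau(1+\lambda v)\big]\\&\ge\lambda\big[(\sqrt3-1)^2/4-1/8\big]>0.\end{aligned}$$

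(c) Fix $w$, and put $r=w/(1-w)$ and $f(v)=1/(1-v)+\lambda r/\sqrt v$. We must show $f(v)>(1+r)\gamma$ for $w<v<1$. The function $f$ is strictly convex, tends to infinity at $1$, and satisfies
$$f(w)=(1+r)(1+\lambda\sqrt w)\ge(1+r)\gamma.$$
It suffices to treat a critical point $v>w$. There
$$\lambda r=\frac{2v^{3/2}}{(1-v)^2},\qquad f(v)=\frac{1+v}{(1-v)^2}.$$
Since $r<v/(1-v)$, we get $2\sqrt v<\lambda(1-v)$. Hence $v<1/5$ and $r<\lambda$. It remains to show
$$J:=(1-v)^{4/3}\big((1+r)\gamma\big)^{2/3}<(1+v)^{2/3}.$$
If $\lambda\le16/27$, comparison with $C_3$ gives
$$J\le(1-v)^{4/3}\big((1+r)^{2/3}+\lambda r^{2/3}\big)<(1-v)^{2/3}+(4\lambda)^{1/3}v\le(1-v)^{2/3}+\tfrac43v\le(1+v)^{2/3}.$$
If $\lambda>16/27$, comparison with the face model gives
$$J\le(1-v)^{4/3}+(4/\lambda)^{1/3}v<1-\tfrac43v+\tfrac13v^2+1.9v\le1+\tfrac23v-\tfrac19v^2\le(1+v)^{2/3}.\qquad∎$$

For $Y>0$ and $0\le\beta\le M$, put
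$$p=Y+M/Y,\qquad \tilde g(M,\beta)=\min\{2\sqrt{M-\beta},\,Y,\,M/Y\},\qquad g=\min\{2\sqrt\beta,\,\tilde g\}.$$
For fixed $Y$, these are concave functions of $(M,\beta)$.

Consider a $2\times2$ grid pair filling a rectangle with area $M$ and a side $Y$, in which $B$ has area $\beta$. Its $F$ equals $p$ plus $\lambda$ times the interface length. If both phases occur, the pattern is one of three kinds: two strips; a *corner rectangle* (both sides shorter than those of the whole) and its complement; or a checkerboard. Hence the interface length is at least $g$, strictly so for a checkerboard. It is at least $\tilde g$ if both phases occur and $B$ is not a corner rectangle.

**Lemma 5.** *Let $t,s,Y>0$, $0<\beta<M$, $N=M-\beta$ and $b=s\beta$.*

*(i) If $a=sN$, then $M+s(p+\lambda g)\ge G$.*

*(ii) If $a=(t+s)N$, then both $M+2t\sqrt N+s(p+\lambda\tilde g)$ and $M+tp+s(p+\lambda g)$ exceed $G$.*

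*(iii) If $a=tM+sN$, then $M+\lambda\beta+tp+s(p+\lambda g)\ge G$, strictly if $g=2\sqrt N$.*

*Proof.* Put $v=\beta/M$, $\xi=\sqrt{1-v}$ and $\tau=sM/V$, so that $w=\tau v$. By AM–GM,
$$p+\lambda\tilde g\ge2\sqrt M\min\{\sqrt{1+\lambda},1+\lambda\xi\},\qquad p+2\lambda\sqrt\beta\ge2\sqrt M(1+\lambda\sqrt v).$$
With (4), this gives (i).

The first part of (ii) follows from (4) and Lemma 4(a). The second part follows from the first if $g=\tilde g$, and from (4) and Lemma 4(c) if $g=2\sqrt\beta$.

In (iii), AM–GM bounds the expression below by $3(V^2\Theta)^{1/3}$, where:

* If $g=Y$ or $M/Y$, then $\Theta=(1+\lambda v)(1+\lambda\tau)\ge(1+\lambda\sqrt w)^2$.
* If $g=2\sqrt\beta$, then $\Theta=(1+\lambda v)(1+\lambda\tau\sqrt v)^2\ge(1+\lambda w^{2/3})^3$.
* If $g=2\sqrt N$, then $\xi\le1/2$, and $\Theta=(1+\lambda v)(1+\lambda\tau\xi)^2>\gamma^2$ by Lemma 4(b). ∎

### 3.2. Rules for a grid minimizer

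Fix a grid minimizer. Delete empty slabs, and split a slab in two if it is the only one in its direction. There are then eight cells, indexed by $\{0,1\}^3$, and all six slabs are nonempty.

By (1), translating or reflecting a slab within its plane changes only the term $F_i$ normal to it. The same holds for exchanging two parallel strips of its cross-section.

**(R1)** *The cross-sections of opposite slabs overlap.* Otherwise translate one to create an overlap. This lowers $F_i$, because $1+\lambda<2$.

**(R2)** *If a pure $A$-slab has a rectangular cross-section, no strictly larger rectangle in $\pi_iA$ contains it.* A slab with an $x\times y$ cross-section contributes $1/x+1/y$ per unit volume to the integral in (1). A larger rectangle, with a smaller thickness, would lower this contribution without increasing $F_i$.

In particular:

**(R3)** *If a slab has just one occupied cell, no cell at Hamming distance two from it has the same label.*

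**Lemma 6.** *Suppose one slab is pure $A$, with cross-section $A_0$ of area $a_0$. Suppose the occupied part of the opposite slice is a rectangle with area $M$ and a side $Y$. Assume that it contains both phases, with areas $a_1,b_1$, and that $B$ is not a corner rectangle of it.*

*Then $a_0>a_1$. If $A_0$ is a rectangle with a side $Y$, then $a_0=M$.*

*Proof.* Let $t,s$ be the two thicknesses. Keep $t,s,Y,b_1$ fixed. Let $(a_0,a_1)$ range over the segment $ta_0+sa_1=a$, $a_0,a_1\ge0$, and set $M=a_1+b_1$. Define
$$H=(1-\lambda)\max(a_0,M)+\lambda\max(a_0,a_1)+\lambda b_1+t\psi(a_0)+s\big(p+\lambda\tilde g(M,b_1)\big).$$
Take $\psi=2\sqrt{a_0}$ for the first assertion, and $\psi=Y+a_0/Y\ge2\sqrt{a_0}$ for the second. At the actual point, $H\le F=G$.

The function $H$ is concave between consecutive points of the following list. The third point may lie outside the segment.

* At $a_0=0$, we have $H\ge G$ by Lemma 5(i).
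* At $a_0=a_1$, we have $H>G$ by Lemma 5(ii).
* At $a_0=M$ with $a_1>0$, we have $H\ge G$ by Lemma 5(iii).
* At $a_1=0$, we have $H\ge G$ by (2).

On the last piece $H$ is not affine, because of the term $\sqrt{a_1}$. So if $a_0,a_1>0$, then $H>G$ except possibly at $a_0=M$, provided the third bound is available. That bound uses $\psi=Y+a_0/Y$, and this proves the second assertion.

The first assertion needs only the first two bounds, which hold for $\psi=2\sqrt{a_0}$. They give $H>G$ whenever $0<a_0\le a_1$. ∎

### 3.3. Classification

By Lemma 2(c), it suffices to prove that our grid minimizer is a model. By Lemma 3(a), we may assume that no two opposite slabs are pure. In Cases 1–4 we also assume that no slab consists of exactly two diagonal cells.

**Case 1: no slab has four occupied cells.**

Suppose every slab has at most two occupied cells. If two occupied cells were adjacent, say $000$ and $100$, all others would lie in $\{011,111\}$, producing a diagonal slab. So the occupied set is an antipodal pair, contrary to (R1).

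Otherwise we may assume that one slab is $\{000,100,010\}$. The opposite slab must then be $\{001\}$, $\{101\}$, $\{011\}$ or $\{101,011,111\}$. The occupied set is thus a star, a path using all three directions, or a hexagon.

*Star.* By (R3), its three tips would need three different labels.

*Path.* By (R3), the labels are $AABB$ or $ABBA$, up to interchange. The first has opposite pure slabs.

In the second, the two $A$-cells stand on faces of the box $B$. Each adds to $F$ its base area times $\lambda$, plus its volume times a rate depending only on its base. Delete the cell with the larger rate (either, if they are equal) and lengthen the other. This strictly lowers $F$.

*Hexagon.* Each slab consists of three consecutive cells of the six-cycle. Its middle cell faces an empty cell, and its empty cell faces an occupied one.

If a slab is pure, move a small piece of its cross-section from the middle cell into the empty cell. The $F$ of the slice does not increase, while $F_i$ drops by at least $1-\lambda$ times the area moved. So no three consecutive labels agree. The number of runs of equal labels around the cycle is even, so some run has length one.

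We may therefore assume that one slab normal to $e_3$ reads $ABA$. The opposite slab is not pure, so it has two adjacent cells with different labels, say adjacent in direction $e_1$.

In one slab normal to $e_1$, exchange two thin layers of equal width, one from each $x_2$-interval. Only $F_1$ changes. In each slab normal to $e_3$, a pair of affected lines previously cost $2+\lambda$. Now one line meets only the middle cell and the other meets the two end cells. The pair costs $2$ in the $ABA$ slab and at most $2+\lambda$ in the other. Thus $F$ decreases, and Case 1 is impossible.

**Case 2: a full slab is opposite a single cell.**

Let that cell be $A$. By (R3), the full slab has two diagonal $B$-cells. It is not pure, so it also has an $A$-cell.

The single cell must face an $A$-cell. Otherwise, translating it within the rectangle to overlap an $A$-cell lowers $F_i$. Hence $a_0\le a_1$, contrary to Lemma 6.

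**Case 3: a full slab is opposite two adjacent cells.**

The occupied set is a prism over an L. It consists of a middle column $K_0$ and two end columns $K_1,K_2$, and each end column is a slab. Every column has two cells, of lengths $z_0,z_1$. Put $Y=z_0+z_1$.

Suppose an end column is pure, say $K_1$ is pure $A$. Its cross-section is smaller than that of the opposite slab, so Lemma 6 forces $B$ to be a single cell. By (R2), $K_2$ is not pure $A$, so this cell lies in $K_2$. Now apply Lemma 6 to the pure slab $K_0\cup K_1$ and the opposite slab $K_2$, in whose slice $B$ is a strip. Their cross-sections have different areas, a contradiction.

So both end columns contain both phases. Define the *mismatch* of two columns as the length of the set of heights at which their labels differ. Sliding $K_1$ slightly towards $K_2$ replaces, on a thin strip of lines, its mismatch with $K_0$ by its mismatch with $K_2$.

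If $K_1$ and $K_2$ have the same labelling, minimality forces $K_0$ to have it too. This gives opposite pure slabs.

If they have opposite labellings, their mismatches with $K_0$ are $\{0,Y\}$ or $\{z_0,z_1\}$. We may assume that the mismatch of $K_1$ with $K_0$ is at least $\max(z_0,z_1)$. Turn $K_1$ upside down. Its mismatch with $K_0$ does not increase, and its mismatch with $K_2$ becomes $|z_0-z_1|<\max(z_0,z_1)$. After a small slide, $F$ is strictly below its original value. Case 3 is impossible.

**Case 4: seven or eight cells are occupied.**

The three neighbours of an empty cell cannot all have the same label. Otherwise it could be filled without changing $F$, contrary to Lemma 2(b). So if there is an empty cell, we may choose the names and the direction so that it lies in slab 0, its two neighbours in that slab are $A$, and its third neighbour is $B$.

Let the slabs have thicknesses $t,s$. Let the full cross-section have area $M$ and a side $Y$. Let $b_0,b_1$ be the areas of $B$ in the two slices, and let $o\ge0$ be the empty area. Then $F\ge H$, where
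$$H=M+(t+s)p+\lambda\big[\,|b_1-o-b_0|+t\,g(M,b_0)+s\,g(M,b_1)\big].$$
Fix $t,s,Y$, and let $(M,o,b_0,b_1)$ range over the compact polygon
$$tb_0+sb_1=b,\qquad(t+s)M-to=V,\qquad0\le o\le b_1\le M,\qquad0\le b_0\le M-o.$$
The line $b_1-o=b_0$ divides it into pieces on which $H$ is concave. We evaluate $H$ at their vertices.

At a vertex with $o=0$, either $b_0=b_1$ or some $b_j$ is $0$ or $M$. Then $H\ge G$ by Lemma 5(i), Lemma 5(iii) or (2), interchanging phases or slabs if necessary.

At a vertex with $o>0$, put $N=M-o$. Both $b_0$ and $b_1-o$ belong to $\{0,N\}$. Since $a>0$, we have $N>0$, and they do not both equal $N$. Three possibilities remain.

* If $b_0=0$ and $b_1=o$, then $H>G$ by Lemma 5(ii).
* If $b_0=0$ and $b_1=M$, then $H>M+\lambda N+2t\sqrt N+2s\sqrt M\ge G$ by (2).
* If $b_0=N$ and $b_1=o$, then Lemma 5(iii), with the phases interchanged, gives $H\ge G_3(a,b+to)>G$.

By concavity, $H\ge G$ everywhere and $H>G$ wherever $o>0$. Hence our minimizer has no empty cell, and $F=H$.

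On the segment $o=0$, consider the two pieces on either side of the point $b_0=b_1$. On each, $H$ is concave and not affine, because a square root vanishes at the far end. So either $b_0=b_1$ or one slab is pure.

If $b_0=b_1$, the equality $F=H$ forces identical slices with interface length $g$. They are not checkerboards, so one phase is a box.

If one slab is pure, say slab 0 is pure $A$, then the interface in slice 1 has length $g(M,b_1)$. By Lemma 5(iii), this is less than $2\sqrt{M-b_1}$. So $B$ is a strip or a corner rectangle in that slice, and again $B$ is a box.

In both situations, Lemma 3(b) shows that the minimizer is a model.

**Case 5: some slab consists of two diagonal cells $D,D'$.**

No axis-parallel line meets both cells. We may therefore stack them as two separate pure slabs without changing $F$, and (R2) applies to each.

Consider the two cells of the opposite slab that face neither $D$ nor $D'$. By (R2), they carry neither the label of $D$ nor that of $D'$. They are not both empty, by (R1) in another direction. So we may assume that $D,D'$ are both $A$, and that these two cells are $B$ or empty, with at least one $B$.

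The cells $D,D'$ have the same cost per unit volume in the integral in (1), since otherwise moving volume to the cheaper one lowers $F$. So either can be deleted, and the other lengthened, without changing that integral. Neither deletion can lower $F_i$, so both cells face $A$-cells.

Deleting $D'$ now gives a grid minimizer that falls under Case 2 or is a path labelled $AABA$. Both have been excluded.

Every grid minimizer is therefore a model, and Lemma 2 proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1. A recursion in the dimension

**Lemma 7.** *$G_n$ is concave on $[0,\infty)^2$.*

*Proof.* This is clear for $n=1$. For $n\ge2$ and $a,b>0$, take a grid minimizer with the fewest slabs. Some direction has two slabs. Their slice-volume vectors are linearly independent, since otherwise the linear program of Lemma 1 would eliminate one.

Varying the two thicknesses gives an affine function that dominates $G_n$ near $(a,b)$ and equals it there. Being monotone and homogeneous, $G_n$ is continuous on the open quadrant. A continuous function with a local affine upper support at every point is concave. Concavity extends to the boundary by monotonicity and the formula $G_n(a,0)=na^{1-1/n}$. ∎

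Fix a grid minimizer with $w\le1/2$, and fix a direction. As before, arrange that there are two nonempty slabs. Let their thicknesses be $t,s$ and their slice volumes $(a_0,b_0)$, $(a_1,b_1)$. By (1), $G_n(a,b)\ge H$, where
$$H=\lambda\max_j a_j+\lambda\max_j b_j+(1-\lambda)\max_j(a_j+b_j)+tG_d(a_0,b_0)+sG_d(a_1,b_1).$$
For fixed $t,s$, the volume constraints define a rectangle. The concurrent lines $a_0=a_1$, $b_0=b_1$ and $a_0+b_0=a_1+b_1$ cut it into polygons on which $H$ is concave.

Call $(H/n)^n/V^d$ the *value* of a point. By concavity, $\Phi_n(w)$ is at least the least value of a vertex. The vertices are of four kinds, and AM–GM or (2) bounds their values.

* **Product vertices.** The slices have equal volumes, or one is empty. The value is at least $\Phi_d(w)$.
* **Stack vertices.** The slices are pure, with different phases. The value is at least $S_n(w)$.
* **P-vertices.** Up to interchanging slabs or phases, $b_0=0$ and $a_0=a_1$. The value is at least
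$$P=\big[(1-\tau)(1-v)^{-1/d}+\tau\Phi_d(v)^{1/d}\big]^d.$$
* **Q-vertices.** Up to the same symmetries, $b_0=0$ and $a_0=a_1+b_1$, with $a_1>0$. The value is at least
$$Q=(1+\lambda v)\big[1-\tau+\tau\Phi_d(v)^{1/d}\big]^d.$$

Here $\tau\in(0,1)$ is the fraction of the total volume in the mixed slab, and $v\in(0,1)$ is the fraction of that slab occupied by the phase absent from the pure slab. Thus $\tau v=w$ if the pure slab is $A$, and $\tau v=1-w$ if it is $B$.

**Lemma 8.** *Let $n\ge3$. Suppose all vertices have value at least $\Phi_n(w)$, with strict inequality either for all P-vertices or for all Q-vertices. Then the actual point is a vertex, and $F=H$ there.*

*Proof.* The actual point minimizes $H$, and $F=H$ there. If it is not a vertex, concavity makes $H$ constant on an edge of the subdivision. By hypothesis, this edge does not join a P-vertex to a Q-vertex.

On every other edge, one of $a_0,b_0,a_1,b_1$ is positive in the interior and vanishes at an endpoint. The corresponding term $G_d$ has infinite slope there. Indeed, Loomis–Whitney gives
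$$G_d(x,y)\ge d\,x^{1-1/d}+\lambda d\,y^{1-1/d},$$
with equality at $y=0$. All terms of $H$ are concave on the edge, so their sum cannot be constant. ∎

### 4.2. Proof of part (a)

Let $\lambda=1/2$, $\kappa=\log(3/2)$ and $c=1+\log\kappa=0.097\ldots$. Define $\varphi$ by $\varphi(v)=\varphi(1-v)$ and
$$\varphi(v)=\begin{cases}-(1-v)\log(1-v)-v\log(2v),&v\le1/3,\\ \kappa,&1/3\le v\le1/2.\end{cases}$$
It is concave, and $C^1$ on $(0,1)$. The power mean inequality gives $\varphi\le\log S_n\le\kappa$.

The intercept $\iota(v)=\varphi(v)-v\varphi'(v)$ equals $-\log(1-v)$ on $(0,1/3]$, equals $\kappa$ on $[1/3,2/3]$, and equals $-\log(2(1-v))$ on $[2/3,1)$. By concavity,
$$\varphi(\tau v)\le\tau\varphi(v)+(1-\tau)\iota(v).\tag{5}$$

We prove by induction on $n$ that
$$\log\Phi_n(w)\ge\min\{\log S_n(w),\ \varphi(w)+cw\}\qquad(0<w\le1/2).\tag{6}$$
For $n=1$ we have $\Phi_1=S_1$. Assume (6) in dimension $d$. In particular, $\log\Phi_d\ge\varphi$ on $(0,1)$. Product and stack vertices satisfy the required bound, because $S_d\ge S_n$.

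**Q-vertices.** Put $w'=\min(w,1/3)$. Weighted AM–GM gives
$$\log Q\ge q(v):=\log(1+v/2)+w'\varphi(v)/v,\qquad\log(1+v/2)\ge\varphi(w')+w'\log v.$$
The function $\varphi(v)/v+\log v$ decreases on $(0,1/3]$. On $[1/3,2/3]$ it equals $\kappa/v+\log v\ge c$. Hence $q(v)\ge\varphi(w')+cw'$ for $v\le2/3$.

On $[2/3,1]$ the function $q$ is strictly concave, because
$$\Big(\frac{\varphi(v)}v\Big)''=\frac{2(1-v)\iota(v)-v}{v^3(1-v)}\qquad\text{and}\qquad2(1-v)\iota(v)\le\frac1e<v.$$
Also $q(1)=\kappa$. It follows that, for every Q-vertex,
$$\log Q\ge\varphi(w)+cw\quad\text{or}\quad\log Q>\kappa.\tag{7}$$

**P-vertices.** Weighted AM–GM gives
$$\log P\ge-(1-\tau)\log(1-v)+\tau\log\Phi_d(v).\tag{8}$$
Suppose first that $v>1/3$ and $\tau v\le2/3$. The affine function $\tau\mapsto-(1-\tau)\log(1-v)+\tau\varphi(v)$ is at least $\kappa$ at $\tau=0$. By (5), it is also at least $\kappa$ at $\tau=\min\{1,2/(3v)\}$. Hence $\log P\ge\kappa$.

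In the remaining cases $w<1/3$, and the fraction $u$ of $B$ in the mixed slice is at most $1/3$. Either

1. the pure slab is $A$, with $u=v$ and $w=\tau u$; or
2. the pure slab is $B$, with $u=1-v$ and $w=1-\tau+\tau u$.

Apply the induction hypothesis at $u$. Suppose $\log\Phi_d(u)\ge\varphi(u)+cu$. Then (5) and (8) bound $\log P$ below by $\varphi(w)+c\tau u$ in case 1, and by $\varphi(w)+(1-\tau)\log2+c\tau u$ in case 2. Both are at least $\varphi(w)+cw$.

Otherwise $\Phi_d(u)\ge S_d(u)$. In both cases, substitution and (3) give
$$P^{1/d}\ge(1-w)(1-u)^{-1/d}+w(2u)^{-1/d}\ge S_n(w)^{1/d}.$$
This proves (6).

**The range of ratios.** Under the hypothesis of (a), we claim that $\log S_n(w)<\varphi(w)+cw$. This is clear for $w\ge1/3$. For $w<1/3$, put $y=\frac1n\log\frac1{2r}$, so that $0<y\le0.4/\sqrt n$. Since $n\ge3$,
$$\log S_n(w)-\varphi(w)=n\log(1-w+we^y)-nwy\le nw(e^y-1-y)\le\frac{nwy^2}{2(1-y/3)}<0.09w<cw.$$
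Thus (6) gives $\Phi_n(w)=S_n(w)$. By (7), all Q-vertices have strictly larger value.

**Uniqueness.** By Lemma 8, in every direction a grid minimizer is at a product, stack or P-vertex, with $F=H$. At a product or P-vertex, this equality forces one phase to have identical slices in the two slabs.

That cannot happen in every direction. If it did, take one $A$-cell and one $B$-cell. Use the coordinates of the $B$-cell in the directions where $A$ has identical slices, and those of the $A$-cell in the others. The resulting cell would belong to both phases.

So some direction gives a stack. Lemmas 3(a) and 2(c) finish the proof. ∎

### 4.3. Proof of part (b)

The case $n=3$ follows from Theorem 1. Assume the result in dimension $d$, and let $w\to0$. The value of $C_n$ is
$$T=(1+\lambda w^{d/n})^n=1+(n\lambda+o(1))w^{d/n}.$$
We determine which vertices can have value at most $T$. The estimates below are uniform over the vertices.

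Product vertices have value at least $1+d\lambda w^{1-1/d}>T$. Stack vertices have value at least $1+(n\lambda^{1/n}+o(1))w^{d/n}>T$.

Suppose the pure slab is $B$. Then $Q\ge1+\lambda(1-w)>T$. With $u=1-v<w$, the induction hypothesis gives
$$P^{1/d}-1=(1-\tau)(u^{-1/d}-1)+\tau\lambda u^{1-1/d}\ge\lambda wu^{-1/d}\ge\lambda w^{1-1/d},$$
so $P>T$.

Suppose the pure slab is $A$. Since $Q\ge1+\lambda v$ and $P\ge1+v-w$, a value at most $T$ requires $v\to0$. Then $\Phi_d(v)^{1/d}=1+\lambda v^{1-1/d}$, and
$$P\ge1-w+v+d\lambda wv^{-1/d}\ge1-w+n(\lambda w)^{d/n}>T.$$
Finally, Hölder's inequality gives
$$Q=(1+\lambda v)(1+\lambda wv^{-1/d})^d\ge T.$$

Hence $\Phi_n(w)=T$ for small $w$, and only Q-vertices with a pure $A$-slab can attain this value. By Lemma 8, a grid minimizer is at such a vertex in every direction, with $F=H$. So $B$ is a single cell, and $A\cup B$ has identical slices in every direction and is therefore a box. Lemmas 3(b) and 2(c) complete the proof. ∎
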